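# Short proofs of Brändén's theorems on transformations preserving real-rootedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Brändén's paper *On linear transformations preserving the Pólya frequency property*, a criterion for a differential operator to preserve real and simple zeros. We replace $D$ by $sD$ and observe that, as $s$ goes from $0$ to $1$, the zeros of a complex test polynomial cannot cross the real axis. We also give a direct proof of the paper's other general theorem, on the $\mathcal E$-transformation. Its assertion about simple zeros has exceptions, and we determine all of them.

## 1. The theorem and its known proof

Write $D=d/dx$. To a polynomial $F(x,z)=\sum_k Q_k(x)z^k\in\mathbb R[x,z]$ with $Q_0\ne0$, associate the operator

$$\phi=\sum_k Q_k(x)D^k,\qquad\text{and put } m=\deg Q_0 .$$

Let $p,q$ be real-rooted polynomials with zeros $\alpha_j$ and $\beta_j$, and let $r=\deg p$. Then $p$ *strictly interlaces* $q$ if $\deg q=r+1$ and $\beta_1<\alpha_1<\beta_2<\dots<\alpha_r<\beta_{r+1}$. It *strictly alternates left of* $q$ if $\deg q=r$ and $\alpha_1<\beta_1<\dots<\alpha_r<\beta_r$. We write $p\ll q$ for the second relation with weak inequalities.

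**Theorem 1** (Brändén [1, Theorem 3.4]). *Suppose that*

* **(I)** *$F(\xi,z)$ is real-rooted in $z$ for every $\xi\in\mathbb R$;*
* **(II)** *$Q_0$ strictly interlaces or strictly alternates left of $Q_1$, and either $m=0$ or the leading coefficients of $Q_0$ and $Q_1$ have the same sign;*
* **(III)** *$f\in\mathbb R[x]$ has degree $n$ and real simple zeros, and the polynomials $\phi(f^{(k)})$, $0\le k\le n$, have degrees $m+n-k$ and leading coefficients of one sign.*

*Then $\phi(f)$ has real simple zeros.*

### Previous work

The simplest earlier proof of the full statement that I know is Brändén's. It reduces the theorem to the criterion [2, Theorem 4], which refines a method of Schur. That criterion is proved using generalized Sturm sequences and the strict log-concavity of the coefficients of real-rooted polynomials. Checking its four hypotheses requires the Hermite–Poulain theorem, including its clause on multiple zeros, and a case analysis to start the Sturm sequence.

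Borcea and Brändén later classified the operators that preserve real-rootedness, but their results do not directly give Theorem 1.

* Their theorem on differential operators [3] concerns preservation in all degrees, and Theorem 1 covers operators without that property. For example, $4-xD$ satisfies the hypotheses for $n\le3$, yet it maps $x^2(x^2-1)^2$ to $2x^2(1-x^4)$.
* Their bounded-degree theorem [4] asks for the two-variable stability of $\phi((x+y)^n)$. This would still have to be deduced from (I)–(III), and simplicity of the zeros would need a further argument.

### What is new

Section 2 proves Theorem 1 by a single deformation. It uses no Sturm sequences, coefficient inequalities or analysis of multiple zeros. Beyond the formula for $p'/p$, it needs only that zeros depend continuously on the coefficients and that simple zeros do so differentiably.

The argument proves a stronger statement. Call a complex polynomial *strictly stable* if it has no zero in the closed half-plane $\operatorname{Im}x\ge0$.

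**Theorem 2.** *Let $n\ge1$. Assume* (I) *and*

* **(A)** *every zero $\alpha$ of $Q_0$ is real and satisfies $Q_0'(\alpha)Q_1(\alpha)<0$;*
* **(B)** *for $0\le j\le n$, the polynomial $\phi(x^j)$ has degree $m+j$ and positive leading coefficient.*

*Then $\phi(h)$ is strictly stable for every strictly stable $h\in\mathbb C[x]$ of degree $n$.*

Section 3, which is independent of Section 2, gives a new proof and a correction of [1, Theorem 4.2].

Some of the ingredients are classical, and we prove what we use of them. Passing from $f$ to $f+if'$ is the idea of Hermite and Biehler. Factoring a constant-coefficient operator is the idea behind the Hermite–Poulain theorem. See [5] for both. Rescalings of the symbol $F$ appear in [3], for operators already known to preserve stability. Here the rescaling is used to establish preservation.

## 2. Proof of the main theorem

If $p$ is nonconstant with zeros $\zeta_j$, and $p(x)\neq 0$, then

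$$\operatorname{Im}\frac{p'(x)}{p(x)}=\sum_j\frac{\operatorname{Im}\zeta_j-\operatorname{Im}x}{|x-\zeta_j|^2}.\tag{1}$$

For strictly stable $p$, this is negative whenever $\operatorname{Im}x\ge0$. Hence:

$$\text{if $p$ is nonconstant and strictly stable and $r\in\mathbb R$, then $p'-rp$ is strictly stable.}\tag{2}$$

### Proof of Theorem 2

For $0\le s\le1$ put

$$\phi_s=\sum_k s^kQ_k(x)D^k,\qquad H_s=\phi_s(h)=Q_0h+sQ_1h'+\cdots .$$

We follow the zeros of $H_s$.

*Step 1: the degree never changes.* By the chain rule, $\phi_s(x^j)$ is obtained by applying $\phi$ in the variable $y$ to $((1-s)x+sy)^j$ and then setting $y=x$. Thus

$$\phi_s(x^j)=\sum_{l=0}^j\binom jl s^l(1-s)^{j-l}\,x^{j-l}\phi(x^l).$$

For $j\le n$, condition (B) makes this a convex combination of polynomials of degree $m+j$ with positive leading coefficients. So $\deg H_s=m+n$ for all $s\in[0,1]$.

*Step 2: for $s>0$ there is no real zero.* Fix $\xi\in\mathbb R$. By (A), $Q_0(\xi)$ and $Q_1(\xi)$ are not both zero. So by (I), the constant-coefficient operator $F(\xi,sD)$ factors as

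$$F(\xi,sD)=c\,D^{\varepsilon}\prod_j(D-r_j),\qquad \varepsilon\in\{0,1\},\quad c,r_j\in\mathbb R\setminus\{0\}.$$

Each $D-r_j$ preserves degree, so (2) applies to every factor in turn, with $D$ last. Thus $F(\xi,sD)h$ is strictly stable. Its value at $\xi$ is $H_s(\xi)$, which is therefore nonzero.

*Step 3: for small $s>0$ all zeros lie below the real axis.* The zeros of $H_0=Q_0h$ are those of $h$, which already lie below the axis, and the simple real zeros $\alpha$ of $Q_0$. Differentiating $H_s(\alpha(s))=0$ at $s=0$ shows that such a zero moves with initial velocity

$$\alpha'(0)=-\frac{Q_1(\alpha)}{Q_0'(\alpha)}\cdot\frac{h'(\alpha)}{h(\alpha)} .$$

By (A) and (1), this has negative imaginary part.

By Step 1 the $m+n$ zeros move continuously. By Step 3 they lie below the axis for small $s>0$, and by Step 2 they never return to it. Hence $H_1=\phi(h)$ is strictly stable. ∎

### Proof of Theorem 1

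By (II), each zero $\alpha$ of $Q_0$ is real and simple, $Q_1(\alpha)\ne0$, and $Q_1$ has exactly one more zero to the right of $\alpha$ than $Q_0$ has. With the condition on leading coefficients, this gives (A). If $n=0$, then $\phi(f)$ is a multiple of $Q_0$ and we are done. So let $n\ge1$.

Each $x^j$ with $j\le n$ equals $c_jf^{(n-j)}$ plus a combination of higher derivatives of $f$, where all $c_j$ have one sign. So (III) gives (B), after replacing $F$ by $-F$ if necessary.

The polynomial $h=f+if'$ is strictly stable. Indeed, $f$ and $f'$ have no common zero, so $h(x)=0$ forces $f'(x)/f(x)=i$. Then $\operatorname{Im}x<0$ by (1).

By Theorem 2,

$$\phi(f)+i\phi(f')=c\prod_{j=1}^{N}(x-\zeta_j),\qquad N=m+n,\quad \operatorname{Im}\zeta_j<0,$$

where $c$ is real because $\deg\phi(f')<N$. As $x$ runs through $\mathbb R$, the sum $\sum_j\arg(x-\zeta_j)$ decreases continuously from $N\pi$ to $0$. It passes through $N$ odd multiples of $\pi/2$, and at each passage the real part $\phi(f)$ vanishes. So $\phi(f)$, of degree $N$, has $N$ distinct real zeros. ∎

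### The other forms of the theorem

**Multiple zeros** [1, Corollary 3.5]. The proof used only (I), (A) and (B). If (B) holds up to degree $d$, then $\phi$ therefore preserves real simple zeros in every degree up to $d$. Every real-rooted polynomial is a limit of polynomials of the same degree with real simple zeros. So $\phi$ also preserves real-rootedness in these degrees.

**Pólya frequency form** [1, Theorem 3.6]. Assume (I), that $\phi(1)$ strictly interlaces $\phi(x)$, and that $\phi(x^j)$ has degree $m+j$ and nonnegative coefficients for $j\le d$. Then, up to degree $d$, $\phi$ preserves real-rooted polynomials with nonnegative coefficients. This is immediate for $d=0$. For $d\ge1$, the polynomial $\phi(x)=xQ_0+Q_1$ agrees with $Q_1$ at the zeros of $Q_0=\phi(1)$. The same count of zeros gives (A), and the preceding paragraph applies.

**Interlacing.** In the last step of the proof, $\phi(f')$ vanishes whenever the argument passes a multiple of $\pi$. So $\phi(f')$ strictly interlaces $\phi(f)$. The same holds with $f'$ replaced by any $g$ that strictly interlaces $f$. Indeed, after changing the sign of $g$ if necessary, $g/f$ has positive residues, so $f+ig$ is strictly stable for the same reason as $f+if'$. In [1] this consequence is obtained from the Obreschkoff–Dedieu theorem.

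## 3. The $\mathcal E$-transformation

Let $\mathcal E$ be the degree-preserving linear map defined by $\mathcal E\binom xk=x^k$. For $d\ge1$ put $G_d=\mathcal E(x^d)/x$.

**Theorem 3.** *Let $d\ge1$ and $f=\sum_{j=0}^d a_jx^{d-j}(x+1)^j$, where the $a_j$ are nonnegative and not all zero. Then all zeros of $\mathcal E(f)$ lie in $[-1,0]$, and*

$$\mathcal E((x+1)^d)\ll\mathcal E(f)\ll\mathcal E(x^d).$$

*The zeros are simple unless*

$$a_1=\dots=a_{d-1}=0\quad\text{and}\quad G_d\Big(\frac{-a_d}{a_0+a_d}\Big)=0 .$$

*In that case one zero is double and the others are simple.*

This is [1, Theorem 4.2], except that simplicity is asserted there for all $f$. The exception is necessary, since

$$\mathcal E\big(x^2+(x+1)^2\big)=(2x+1)^2 .$$

The original proof moves the zeros of a $[-1,0]$-rooted input one at a time, then applies lemmas on chains and sums of interlacing polynomials. A later route shows that the refined Eulerian polynomials form an interlacing sequence, using a theorem on recurrences that preserve such sequences. See Savage and Visontai [6], Brändén [7, Example 7.8.8], and the summary in [8, Section 1]. Torres [9] recently proved a weighted generalization using hyperbolic kernels and monotonicity of zeros.

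Our proof needs no lemmas on interlacing. The identities in it are standard. The new point is Step 2, which counts sign changes in a difference table of real numbers.

### Proof of Theorem 3

*Step 1: the two extreme polynomials.* The following identities are checked on $p=\binom xk$, using $x\binom xk=k\binom xk+(k+1)\binom x{k+1}$ and $\binom{-1}k=(-1)^k$:

$$\mathcal E(xp)=x\big((x+1)\mathcal E(p)\big)',\qquad \mathcal E((x+1)p)=(x+1)\big(x\,\mathcal E(p)\big)',$$

$$\mathcal E(p)(0)=p(0),\qquad \mathcal E(p)(-1)=p(-1).$$

We have $G_1=1$, and induction gives, for $r\ge1$,

$$\mathcal E(x^r)=xG_r,\qquad \mathcal E((x+1)^r)=(x+1)G_r,\qquad G_{r+1}=\big(x(x+1)G_r\big)'.\tag{3}$$

By Rolle's theorem and induction, $G_{r+1}$ has one simple zero in each gap between consecutive zeros of $x(x+1)G_r$, and no other zeros. Write

$$0=\xi_0>\xi_1>\dots>\xi_{d-1}>\xi_d=-1$$

for the zeros of $x(x+1)G_d$. All $G_r$ have positive leading coefficients, so

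$$\operatorname{sgn}G_{d-1}(\xi_k)=(-1)^{k-1}\qquad(0<k<d).\tag{4}$$

By (3), the asserted interlacing says exactly that the $k$-th largest zero of $\mathcal E(f)$ lies in $[\xi_k,\xi_{k-1}]$ for $1\le k\le d$.

*Step 2: a difference table.* Fix $\xi\in(-1,0)$, and let row $r$ consist of the numbers

$$v_{r,j}=\mathcal E\big(x^{r-j}(x+1)^j\big)(\xi),\qquad 0\le j\le r .$$

By linearity and (3), for $r\ge1$,

$$v_{r,j+1}-v_{r,j}=v_{r-1,j},\qquad v_{r,0}=\xi\,G_r(\xi),\qquad v_{r,r}=(1+\xi)\,G_r(\xi).$$

So the differences of each row form the previous row. The two ends of a row are either both zero or of opposite signs.

We claim that every row changes sign at most once, ignoring zeros. This is clear for row $0$. If it holds for row $r-1$, then row $r$ weakly rises and then falls, or weakly falls and then rises, where either part may be empty. So row $r$ changes sign at most twice. If both ends are zero, it does not change sign at all. If the ends have opposite signs, the number of changes is odd, hence one. This proves the claim.

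Now take $\xi=\xi_k$ with $0<k<d$. By (4), row $d-1$ begins with sign $(-1)^k$ and ends with the opposite sign. Row $d$ begins and ends with $0$. By the claim, the sequence $(-1)^kv_{d,j}$ rises from $0$ and then falls to $0$, and its first and last steps are strict. Therefore

$$(-1)^k\,\mathcal E\big(x^{d-j}(x+1)^j\big)(\xi_k)>0\qquad(0<j<d,\ \ 0<k<d),\tag{5}$$

while the left side is zero for $j=0$ and $j=d$.

*Step 3: conclusion.* Suppose $a_j>0$ for some $0<j<d$. By (5), $(-1)^k\mathcal E(f)(\xi_k)>0$ for $0<k<d$. For $k=0$ and $k=d$ this quantity equals $a_d\ge0$ and $a_0\ge0$ respectively. So each of the $d$ intervals $[\xi_k,\xi_{k-1}]$ contains a zero of $\mathcal E(f)$, and no such zero is an endpoint shared by two intervals. These are $d$ distinct zeros in the required positions.

Otherwise, (3) gives $\mathcal E(f)=\big(a_0x+a_d(x+1)\big)G_d$. Its zeros are $\xi_1,\dots,\xi_{d-1}$ and the point $-a_d/(a_0+a_d)\in[-1,0]$. They are again in the required positions. They are distinct unless the last point is one of $\xi_1,\dots,\xi_{d-1}$, which is the stated exception. ∎
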